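\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hm}{H_{mf}}
\newcommand{\ve}{\varepsilon}
\newcommand{\slmf}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic colored $\mathfrak{sl}(N)$-homology by specialization]{Computing generic deformations of the colored $\mathfrak{sl}(N)$-homology by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that a generic deformation of the colored $\mathfrak{sl}(N)$-homology of a link has a basis indexed by labelings of the components with sets of critical points of the potential. We set the variables of the matrix factorizations equal to numbers and observe that each substitution doubles an eigenspace of the homology. The graph homology is then found by counting the rows of a Koszul matrix, and the unwanted summands of the link complex are acyclic because a crossing has an inverse. No formula for the differential of a crossing is needed.
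\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Fix $N\geq 2$. The $\slmf(N)$-homology of Khovanov and Rozansky \cite{KR} is built from matrix factorizations of the potential $X^{N+1}$. Guided by the graph calculus of \cite{MOY}, Wu \cite{Wu-color} extended it to oriented links whose components carry colors in $\{0,\dots,N\}$. He showed in \cite{Wu-equi} that one still obtains a link invariant, written $H_P$, when $X^{N+1}$ is replaced by
\begin{equation}\label{def-P}
P(X)=X^{N+1}+c_NX^N+\cdots+c_1X,\qquad c_k\in\C.
\end{equation}
Call $P$ \emph{generic} if $P'$ has $N$ distinct roots. For such $P$ one can write down a basis of $H_P$. The first result of this kind is due to Lee \cite{Lee} and underlies the Rasmussen invariant \cite{Ras}. Gornik \cite{Gornik} extended it to all $N$ for links colored by $1$, and Wu \cite{Wu-generic} proved it for all colors and all generic $P$.

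Wu's proof uses the interpolation formula of Chen and Louck \cite{CL} to construct idempotents acting on the homology of a graph. It shows that their images are non-zero by a double induction with edge splittings and $\chi$-morphisms, and bounds their dimensions using the categorified MOY polynomial. For links, it splits all strands into strands of color $1$ near the crossings and applies Gornik's theorem. Later, Rose and Wedrich \cite{RW} reconstructed $H_P$ from foams and generalized the Karoubi envelope method of Bar-Natan and Morrison \cite{BNM}. Their result is stronger, since it decomposes $H_P$ for every $P$. It rests on a calculus of deformed foams and on the identification of the foam theory with Wu's.

The purpose of this paper is to prove Wu's theorem directly from the Koszul matrices that define $H_P$.

\subsection{The basis theorem}
From now on $P$ is generic and $\Sigma$ is the set of roots of $P'$.

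\begin{definition}\label{def-link-state}
A \emph{state} $\psi$ of a colored link diagram $L$ assigns to each component $K$ a subset $\psi(K)\subset\Sigma$ whose size is the color of $K$. Let $c$ be a crossing of sign $\ve=\pm1$ whose branches have colors $n,m$ and are assigned the sets $A,B$. Put
\[
\mathsf{h}_\psi(c)=\ve\,(|A\cap B|-\delta_{mn}m),\qquad \mathsf{h}(\psi)=\sum_c\mathsf{h}_\psi(c),
\]
where $\delta_{mn}$ is the Kronecker delta and the sum is over the crossings of $L$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{Wu-generic}}]\label{thm-basis}
For every colored link diagram $L$,
\[
H_P(L)=\bigoplus_{\psi}\C\cdot v_\psi,
\]
where $\psi$ ranges over the states of $L$ and $v_\psi$ is a non-zero class of homological degree $\mathsf{h}(\psi)$. The line $\C\cdot v_\psi$ is canonical: it consists of the classes on which every symmetric polynomial $g$ in the variables at a point of a component $K$ acts as the scalar $g(\psi(K))$. The isomorphism induced by a Reidemeister move takes the line of each state to the line of the corresponding state.
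\end{theorem}

\subsection{The method}
The homology of the matrix factorizations splits into joint eigenspaces of their variables. We compare each eigenspace with the homology obtained by substituting the eigenvalues for the variables. One long exact sequence shows that each substitution doubles the eigenspace (Lemma \ref{lem-double}). This has two consequences.
\begin{enumerate}
\item The Koszul matrix of a closed graph has as many rows as variables, say $\nu$. At a state all its entries vanish, so the eigenspace has dimension $2^\nu/2^\nu=1$.
\item After substitution, the complex of a diagram is a tensor product over $\C$ of local complexes. A crossing at which the labels fail to follow the strands becomes acyclic when tensored with a suitably labeled inverse crossing. The complex of the latter is non-zero and lies in one degree, so it can be cancelled.
\end{enumerate}

The only result about $H_P$ that we quote is its invariance, Theorem \ref{thm-invariance}. This is a substantial theorem, but it holds for all $P$, says nothing about states, and is already needed to state Theorem \ref{thm-basis}. To construct the basis we use one case of it, the Reidemeister II move on two parallel strands. Beyond that, we need no MOY relations, explicit morphisms or foams, and no prior knowledge of the uncolored case.

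\begin{remark}
Several ingredients are borrowed. The decomposition into eigenspaces and Lemma \ref{lem-entries} follow Gornik \cite{Gornik} and Wu \cite{Wu-generic}. The derivative formula in Lemma \ref{lem-critical} is \cite[Lemma 2.9]{Wu-equi}, and Lemma \ref{lem-ladder} appears in \cite[Section 6]{Wu-generic}. We reprove all of these. Treating one labeled crossing at a time is the point of view of \cite{BNM,RW}. Testing a factorization at a point goes back to \cite[Propositions 7 and 8]{KR}. The doubling in Lemma \ref{lem-double} is standard Koszul algebra. A refined form of it underlies the pushforward of Dyckerhoff and Murfet \cite{DM}, which Carqueville and Murfet \cite{CM} applied to Khovanov--Rozansky homology. Our contribution is the pair of arguments (1) and (2), which we have not found in the literature.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec-notations} recalls the construction of $H_P$. Section \ref{sec-double} contains the doubling lemma. We apply it to graphs in Section \ref{sec-graphs} and to diagrams with crossings in Section \ref{sec-links}, where Theorem \ref{thm-basis} is proved for all closed knotted MOY graphs.

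\section{Notations and Conventions}\label{sec-notations}

The quantum filtration and shifts of the $\zed_2$-grading play no role in Theorem \ref{thm-basis}, and we suppress them.

\subsection{Matrix factorizations}\label{subsec-mf}
Let $R$ be a polynomial ring over $\C$. A matrix factorization over $R$ with potential $w\in R$ is a free $\zed_2$-graded $R$-module $M$, possibly of infinite rank, with an odd $R$-linear map $d_{mf}$ such that $d_{mf}^2=w$. Morphisms and homotopies are $R$-linear. If $w=0$, we call $M$ a \emph{cyclic complex} and write $\Hm(M)$ for its homology.

The Koszul factorization with rows $(u_1,y_1),\dots,(u_\rho,y_\rho)$ is the exterior algebra over $R$ on $\theta_1,\dots,\theta_\rho$, with $d_{mf}=\sum_i(u_i\theta_i+y_i\,\partial/\partial\theta_i)$. It has rank $2^\rho$. The anticommutators of $d_{mf}$ with $\partial/\partial\theta_i$ and with $\theta_i$ are $u_i$ and $y_i$. So \emph{every element of the ideal generated by the entries acts null-homotopically}.

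A \emph{complex of factorizations} $(C,d)$ is a bounded complex in the homotopy category of factorizations with a fixed potential. If the potential is $0$, applying $\Hm$ to each term gives an ordinary bounded complex $\Hm(C)$ of $R$-modules.

If $p$ assigns complex values to some of the variables of $R$, then $M|_p$ is the factorization over the remaining variables obtained by substituting these values. Substitution preserves homotopies, so it also applies to complexes of factorizations and to their homotopy equivalences.

\subsection{Symmetric polynomials}
For an alphabet $\X=\{x_1,\dots,x_m\}$, the ring of symmetric polynomials is $\Sym(\X)=\C[X_1,\dots,X_m]$, where $X_j$ is the $j$-th elementary symmetric polynomial. We always take the $X_j$ as the variables of this ring. Its \emph{points}, that is, the possible values of $(X_1,\dots,X_m)$, are the multisets of $m$ complex numbers. We write $P(\X)=\sum_iP(x_i)\in\Sym(\X)$.

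\subsection{The complex of a knotted MOY graph}\label{subsec-complex}
A \emph{knotted MOY graph} $D$ is a plane diagram of an oriented graph, possibly with end points and circle components, whose edges are colored by non-negative integers. At each interior vertex, the incoming edges are adjacent to one another and have the same total color as the outgoing edges. An edge or circle of the graph, followed through the crossings, is a \emph{strand}. We call $D$ \emph{closed} if it has no end points, and a \emph{MOY graph} if it has no crossings.

A \emph{marking} is a finite set of points on $D$, away from the crossings and interior vertices. It contains the end points and meets every arc or circle that remains when the crossings and vertices are deleted. A marked point $a$ of color $m$ carries an alphabet $\X_a$ of size $m$. Put $R_D=\bigotimes_a\Sym(\X_a)$, and let $R_D^\circ$ be the same product over the marked points that are not end points.

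Cutting $D$ at the marked points leaves \emph{pieces}. Each is a crossing or the \emph{star} of a vertex, where a plain arc counts as the star of a bivalent vertex. The complex $C_P(D)$ is the tensor product of the following local complexes, with alphabets identified wherever ends are glued \cite[Sections 3 and 6]{Wu-equi}.

\emph{Stars.} Let $\X$ and $\Y$ be the unions of the alphabets at the exits and at the entrances, and let $m$ be their common size. The star is assigned, in homological degree $0$, the Koszul factorization with the $m$ rows $(U_j,X_j-Y_j)$. Here $U_j$ is the difference quotient
\[
U_j=\frac{P(Y_1,\dots,Y_{j-1},X_j,\dots,X_m)-P(Y_1,\dots,Y_j,X_{j+1},\dots,X_m)}{X_j-Y_j}
\]
of $P(\X)$, regarded as a polynomial in $X_1,\dots,X_m$. Thus
\begin{equation}\label{eq-U}
\sum_jU_j(X_j-Y_j)=P(\X)-P(\Y),\qquad U_j|_{\Y=\X}=\frac{\partial P(\X)}{\partial X_j}.
\end{equation}
In particular, for a MOY graph $\Gamma$, $C_P(\Gamma)$ is a Koszul factorization over $R_\Gamma$.

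\begin{figure}[ht]
\setlength{\unitlength}{1pt}
\begin{picture}(330,112)(-170,-26)
\put(-145,0){\vector(1,1){70}}
\put(-75,0){\line(-1,1){30}}
\put(-115,40){\vector(-1,1){30}}
\put(-150,-10){$a_1$}\put(-79,-10){$a_2$}
\put(-79,75){$a_3$}\put(-150,75){$a_4$}
\put(-145,11){\small$n$}\put(-80,11){\small$m$}
\put(-112,-24){$c$}
\put(50,0){\vector(0,1){20}}\put(50,20){\vector(0,1){30}}\put(50,50){\vector(0,1){20}}
\put(115,0){\vector(0,1){20}}\put(115,20){\vector(0,1){30}}\put(115,50){\vector(0,1){20}}
\put(115,20){\vector(-1,0){65}}\put(50,50){\vector(1,0){65}}
\put(45,-10){$a_1$}\put(111,-10){$a_2$}
\put(111,75){$a_3$}\put(45,75){$a_4$}
\put(39,6){\small$n$}\put(120,6){\small$m$}
\put(37,58){\small$m$}\put(120,58){\small$n$}
\put(3,33){\small$m+n-j$}\put(120,33){\small$j$}
\put(71,10){\small$m-j$}\put(72,54){\small$n-j$}
\put(78,-24){$\Gamma_j$}
\end{picture}
\caption{A crossing and its ladders. The ladders are the same for both signs.}\label{fig-ladder}
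\end{figure}

\emph{Crossings.} Let $c$ be a crossing of sign $\ve$, with ends and colors as in Figure \ref{fig-ladder}. Then $C_P(c)$ is a complex of factorizations over $R_c$. Its terms are $C_P(\Gamma_j)$ for $0\leq j\leq\min(m,n)$, where each inner edge of the ladder $\Gamma_j$ is marked once, and
\begin{equation}\label{eq-degree}
C_P(\Gamma_j)\ \text{ lies in homological degree }\ \ve\,(j-\delta_{mn}m).
\end{equation}
(The index used in \cite{Wu-color,Wu-equi} is $k=m-j$.) We will not need the formula for the differential.

Thus $C_P(D)$ is a complex of factorizations over $R_D$, whose potential is the sum of $P(\X_a)$ over the exits of $D$ minus the same sum over the entrances. Its terms are direct sums of the $C_P(\Gamma)$, where $\Gamma$ is a \emph{resolution} of $D$, obtained by replacing each crossing with a ladder. For closed $D$, the homology $H_P(D)$ is by definition that of the complex $\Hm(C_P(D))$.

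\begin{theorem}[{\cite[Theorems 1.2, 7.1 and 8.1]{Wu-equi}}]\label{thm-invariance}
Let $T$ and $T'$ be knotted MOY graphs with the same end points that differ by a Reidemeister move or a change of marking. For any $P$ as in \eqref{def-P}, the complexes $C_P(T)$ and $C_P(T')$ are homotopy equivalent over the ring of symmetric polynomials in the alphabets at the end points. Up to a shift of the homological degree, the same holds for a fork sliding, in which a strand passes over or under a trivalent vertex.
\end{theorem}

When $T$ is part of a larger diagram, the induced map is this equivalence tensored with the identity on the rest. It is therefore linear over the variables at every marked point that is not interior to $T$.

\subsection{Labelings and states}
A \emph{labeling} of a set of marked points assigns to each of them a subset of $\Sigma$ whose size is its color. We regard it as an assignment of values to the corresponding variables.

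A labeling of the ends of a piece or a diagram is \emph{balanced} if the entrances and the exits have the same union of labels, counted with multiplicity. The potential then vanishes at this labeling. A labeling is \emph{admissible} at a star if it is balanced there and this union has no repeated element. It is \emph{admissible} at a crossing if $a_1,a_3$ have the same label and $a_2,a_4$ have the same label.

A \emph{state} of $D$ is a labeling of all marked points that is admissible at every piece. States are constant along strands, so for link diagrams this agrees with Definition \ref{def-link-state}. We define $\mathsf{h}(\psi)$ in general by the formula given there.

\section{Specializing the Variables}\label{sec-double}

In this section $R=\C[z_1,\dots,z_\nu]$. For an $R$-module $V$ and $p\in\C^\nu$, let $V_p$ be the joint eigenspace on which each $z_i$ acts as $p_i$.

\begin{definition}
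A cyclic complex $M$ over $R$ is \emph{diagonalizable} if, for each $i$, some non-zero polynomial in $z_i$ without repeated roots acts null-homotopically on $M$.
\end{definition}

In this case the $z_i$ act on $\Hm(M)$ as commuting diagonalizable operators, so $\Hm(M)=\bigoplus_p\Hm(M)_p$.

\begin{lemma}\label{lem-double}
Let $p\in\C^\nu$.
\begin{enumerate}
\item If $M$ is diagonalizable, then $\dim\Hm(M|_p)=2^\nu\dim\Hm(M)_p$.
\item If $C$ is a complex of factorizations whose terms are diagonalizable cyclic complexes, then $\Hm(C)_p$ is acyclic if and only if $\Hm(C|_p)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_i=M/(z_1-p_1,\dots,z_i-p_i)M$ and $E_i(M)=\Hm(M_i)_p$. Then $E_0(M)=\Hm(M)_p$ and $E_\nu(M)=\Hm(M|_p)$. The null-homotopies on $M$ descend to $M_i$, so $\Hm(M_i)$ is also the sum of its joint eigenspaces. Since $M$ is free, the sequence
\[
0\longrightarrow M_{i-1}\xrightarrow{\ z_i-p_i\ }M_{i-1}\longrightarrow M_i\longrightarrow0
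\]
is exact. Its long exact homology sequence consists of $R$-linear maps, so it stays exact on the $p$-eigenspaces. There $z_i-p_i$ acts as zero. We obtain short exact sequences, natural in $M$,
\[
0\longrightarrow E_{i-1}(M)\longrightarrow E_i(M)\longrightarrow E_{i-1}(M)\longrightarrow0.
\]
This proves (1).

Apply these sequences to the terms of $C$. By naturality they form a short exact sequence of bounded complexes, whose maps preserve the homological degree. If $E_{i-1}(C)$ is acyclic, then so is $E_i(C)$. If $E_i(C)$ is acyclic, then the connecting map $H^k(E_{i-1}(C))\to H^{k+1}(E_{i-1}(C))$ is an isomorphism for every $k$. These groups vanish for large $k$, hence for all $k$. This proves (2).
\end{proof}

\section{Eigenspaces of the Graph Homology}\label{sec-graphs}

\subsection{The zeros of the Koszul matrix}
Let $J(\X)\subset\Sym(\X)$ be the ideal generated by the partial derivatives $\partial P(\X)/\partial X_j$.

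\begin{lemma}\label{lem-critical}
If $\X$ has size $m$, then $J(\X)$ is the ideal of all polynomials that vanish at the $m$-element subsets of $\Sigma$.
\end{lemma}

\begin{proof}
Let $f(t)=\prod_i(t-x_i)=t^m-X_1t^{m-1}+\cdots+(-1)^mX_m$, and work with Laurent series in $t^{-1}$. Since $\log(f(t)/t^m)=-\sum_{k\geq1}\sum_i x_i^kt^{-k}/k$, the coefficient of $t^{-1}$ in $P'(t)\log(f(t)/t^m)$ is $-P(\X)$. Differentiating in $X_j$ shows that $\partial P(\X)/\partial X_j$ is, up to sign, the coefficient of $t^{j-m-1}$ in $P'(t)/f(t)$. So $J(\X)$ is generated by the coefficients of $t^{-1},\dots,t^{-m}$ in $P'/f$.

At a given point, these coefficients all vanish exactly when $f$ divides $P'$. Indeed, a non-zero remainder $r$ contributes $r/f$, whose leading exponent lies between $-m$ and $-1$. Thus the zeros of $J(\X)$ are the $m$-element subsets of $\Sigma$.

Near such a zero the $x_i$ are distinct, so they are local holomorphic coordinates. In these coordinates the Hessian of $P(\X)$ is diagonal with entries $P''(x_i)\neq0$. Hence the $m$ generators of $J(\X)$ have independent differentials at each of their finitely many common zeros, and $J(\X)$ is radical.
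\end{proof}

\begin{lemma}\label{lem-entries}
Let $\Gamma$ be a MOY graph, and let $I\subset R_\Gamma$ be the ideal generated by the entries of its Koszul matrix. The zeros of $I$ are the states of $\Gamma$, and $I$ contains $J(\X_a)$ for every marked point $a$.
\end{lemma}

\begin{proof}
Consider one star. Its entries $X_j-Y_j$ vanish at a point exactly when the incoming and outgoing multisets agree. By \eqref{eq-U} and Lemma \ref{lem-critical}, the $U_j$ then vanish exactly when this multiset is a subset of $\Sigma$ without repetitions. This is admissibility, and the first claim follows.

For the second, take a star with an end at $a$, before any of its ends are glued. Differentiate the first identity in \eqref{eq-U} with respect to a variable of $\Sym(\X_a)$. The left side gives an element of $I$ by the product rule. The right side gives, up to sign, the corresponding partial derivative of $P(\X_a)$.
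\end{proof}

\subsection{Counting rows}

\begin{proposition}\label{prop-graph}
Let $\Gamma$ be a MOY graph whose entrances have total color $s$, and let $\beta$ be a balanced labeling of its end points. Then $M=C_P(\Gamma)|_\beta$ is a diagonalizable cyclic complex over $R_\Gamma^\circ$. For every point $p$ of $R_\Gamma^\circ$,
\[
\dim\Hm(M)_p=\begin{cases}2^s&\text{if $(\beta,p)$ is a state of $\Gamma$,}\\0&\text{otherwise.}\end{cases}
\]
In particular, the homology of a closed MOY graph has one line for each state.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-critical}, $J(\X_a)$ is the ideal of a finite set. So for each variable of $\Sym(\X_a)$, it contains a non-zero polynomial in that variable without repeated roots. These polynomials lie in $I$ by Lemma \ref{lem-entries}, and hence act null-homotopically. Thus $M$ is diagonalizable.

Let $\nu$ be the number of variables of $R^\circ_\Gamma$, which is the total color of the interior marked points. The number of rows of a star is the total color of its entrances. Every interior marked point, and every entrance of $\Gamma$, is an entrance of exactly one star. So there are $\nu+s$ rows in all, and $M|_p$ is a vector space of dimension $2^{\nu+s}$.

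If $(\beta,p)$ is a state, all entries vanish there and $M|_p$ has zero differential. Otherwise some entry is a non-zero scalar acting null-homotopically, and $\Hm(M|_p)=0$. Now apply Lemma \ref{lem-double}(1).
\end{proof}

\section{Eigenspaces of the Link Homology}\label{sec-links}

\subsection{Two descriptions of the complex}
Let $D$ be a knotted MOY graph and $\beta$ a balanced labeling of its end points. By Proposition \ref{prop-graph}, the terms of $C_P(D)|_\beta$ are diagonalizable over $R_D^\circ$. The differential $d$ is $R_D^\circ$-linear, so $\Hm(C_P(D)|_\beta)$ is the direct sum of its eigenspace subcomplexes. The same proposition gives, as graded vector spaces,
\begin{equation}\label{eq-states}
\Hm(C_P(D)|_\beta)_p\cong\bigoplus_{(\Gamma,\varphi)}\C^{2^s}.
\end{equation}
Here $s$ is the total color of the entrances, $\Gamma$ is a resolution of $D$, and $\varphi$ is a state of $\Gamma$ that restricts to $(\beta,p)$ on the marked points of $D$. The homological degree of a summand is the sum of the degrees \eqref{eq-degree} of the ladders in $\Gamma$.

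Next, let $\psi$ be a labeling of all marked points of $D$ that is balanced at every piece. Once $\psi$ is substituted, the pieces no longer share any variables, and $C_P(D)|_\psi$ is a tensor product over $\C$. The K\"unneth formula for $d_{mf}$ gives an isomorphism of complexes
\begin{equation}\label{eq-kunneth}
\Hm(C_P(D)|_\psi)\cong\bigotimes_{\text{pieces }Q}\Hm(C_P(Q)|_\psi).
\end{equation}
By the K\"unneth formula for $d$, this complex is acyclic if and only if one of its factors is.

\subsection{Labeled crossings}

\begin{lemma}\label{lem-ladder}
In Figure \ref{fig-ladder}, label $a_1,a_3$ by $A$ and $a_2,a_4$ by $B$. This labeling extends to a state of $\Gamma_j$ if and only if $j=|A\cap B|$, and the extension is then unique.
\end{lemma}

\begin{proof}
Suppose a state gives the label $Z$ to the edge of color $j$. The two right vertices force $Z\subset A\cap B$, and the lower rung carries $B\setminus Z$. At the lower left vertex this set must be disjoint from $A$. So $Z=A\cap B$, and the lower rung, the left side and the upper rung carry $B\setminus A$, $A\cup B$ and $A\setminus B$. Conversely, these labels form a state.
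\end{proof}

\begin{lemma}\label{lem-crossing}
If $\beta$ is a balanced labeling of a crossing $c$ that is not admissible, then $\Hm(C_P(c)|_\beta)$ is acyclic.
\end{lemma}

\begin{proof}
Stack a crossing $c'$ of the opposite sign on top of $c$. The result is a tangle $T$ with interior marked points $a_3,a_4$, which a Reidemeister II move turns into two parallel arcs $T_0$. Extend $\beta$ to a labeling $\psi$ of $T$ by carrying the labels of $a_3$ and $a_4$ along the strands through $c'$. Then $\psi$ is admissible at $c'$, and its restriction $\gamma$ to the end points of $T$ is balanced.

The two arcs of $T_0$ have the end labels $\beta(a_1),\beta(a_3)$ and $\beta(a_2),\beta(a_4)$. Since $\beta$ is not admissible, $\gamma$ does not extend to a state of $T_0$. So $\Hm(C_P(T_0)|_\gamma)=0$ by Proposition \ref{prop-graph}. The equivalence of Theorem \ref{thm-invariance} is linear over the variables at the end points, so we may substitute $\gamma$ in it. Therefore $\Hm(C_P(T)|_\gamma)$ is acyclic, and so is its direct summand, the eigenspace at $(\beta(a_3),\beta(a_4))$. By Lemma \ref{lem-double}(2) and \eqref{eq-kunneth},
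\[
\Hm(C_P(T)|_\psi)\cong\Hm(C_P(c)|_\beta)\otimes_\C\Hm(C_P(c')|_\psi)
\]
is acyclic. By Lemma \ref{lem-ladder} and \eqref{eq-states}, applied to $c'$, the second factor is non-zero in exactly one homological degree. It is therefore not acyclic, and the first factor must be.
\end{proof}

\subsection{The basis}
For a link diagram, the following is Theorem \ref{thm-basis}.

\begin{theorem}\label{thm-general}
Let $D$ be a closed knotted MOY graph. Then
\[
H_P(D)=\bigoplus_{\psi\text{ a state of }D}H_P(D)_\psi,
\]
and each joint eigenspace $H_P(D)_\psi$ is a line in homological degree $\mathsf{h}(\psi)$. The isomorphisms induced by Reidemeister moves, fork slidings and changes of marking take the line of each state to the line of the corresponding state.
\end{theorem}

\begin{proof}
The complex $\Hm(C_P(D))$ is the direct sum of the subcomplexes $\Hm(C_P(D))_\psi$, where $\psi$ ranges over the points of $R_D$. By \eqref{eq-states}, such a summand is zero unless $\psi$ is the restriction of a state of a resolution. In that case $\psi$ is a labeling that is admissible at every star. It is also balanced at every crossing, because a state is balanced at each vertex of a ladder. Fix a labeling $\psi$ with these two properties.

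If $\psi$ is a state, then by Lemma \ref{lem-ladder} exactly one pair $(\Gamma,\varphi)$ occurs in \eqref{eq-states}. Since $s=0$, the summand is one-dimensional. Its homological degree is $\mathsf{h}(\psi)$, by \eqref{eq-degree} with $j=|A\cap B|$ at each crossing.

If $\psi$ is not a state, it fails to be admissible at some crossing. Lemma \ref{lem-crossing} and \eqref{eq-kunneth} show that $\Hm(C_P(D)|_\psi)$ is acyclic. By Lemma \ref{lem-double}(2), so is $\Hm(C_P(D))_\psi$. This proves the decomposition.

Finally, let $D'$ be obtained from $D$ by a Reidemeister move, a fork sliding, or the addition or removal of one marked point. Let $O$ be the set of marked points that are not interior to the changed part. Every strand of $D$ or $D'$ meets $O$, so a state is determined by its restriction to $O$. Corresponding states $\psi$ of $D$ and $\psi'$ of $D'$ have the same restriction. Hence $H_P(D)_\psi$ and $H_P(D')_{\psi'}$ are the full joint eigenspaces of the variables at $O$, for the same eigenvalues. The induced isomorphism $H_P(D)\to H_P(D')$ is linear over these variables, so it takes the first line onto the second.
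\end{proof}

\begin{remark}
The basis vectors constructed in \cite{Wu-generic} are joint eigenvectors with the same eigenvalues. They therefore agree with ours up to non-zero scalars.
\end{remark}

\end{document}
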